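\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\cc}{{\bf C}}
\newcommand{\db}{\overline\partial}
\newcommand{\ov}{\overline}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\J}{\mathcal J}
\newcommand{\Oh}{\mathcal O}
\newcommand{\sk}{\medskip\noindent}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}

\title[Zero sets and blow-ups for $\db$-inequalities]{Zero sets and blow-ups
for continuous solutions of $\db$-inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf Introduction}

\medskip
The first consequence of Part One is:

\sk{\bf Proposition A.} {\em Let $f$ be a continuous map from an open subset of
$\cc^n$ to $\cc^m$, with $n$ and $m$ arbitrary. If $|\db f|\leq K|f|$ away from
$f^{-1}(0)$, then $f^{-1}(0)$ is complex analytic.}

\medskip
Part Two treats unbounded coefficients and gives:

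\sk{\bf Proposition B.} {\em Let $f$ be a continuous scalar function on an open
subset of $\cc^n$. If $\db f=Af$ away from $f^{-1}(0)$, with $A\in L^p$ for some
$p>2n$, then $f^{-1}(0)$ is complex analytic.}

\medskip
These answer the two questions in Problem~A of Gong and Rosay \cite{GR}, who
proved Proposition~A for $m=1$. Neither hypothesis can be weakened in the scale
of $L^p$ spaces.

Both propositions are special cases of structure theorems. Theorem~A says that
after finitely many blow-ups a vector-valued solution is a monomial times a
nonvanishing map. Theorem~B lists the dimensions in which no blow-up is needed,
in the sense that the similarity principle holds. Theorem~C factors scalar
solutions for every $p\geq2$, and it contains the main theorem of \cite{GR}.
Either part can be read without the other.

\bigskip
\begin{center}
Organization of the paper\\
- Part One -
\end{center}

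\noindent
1) Statements, an example and earlier work\\
2) Restriction and division\\
3) An $L^2$ estimate and the analyticity of the zero set\\
4) Resolution by blow-ups\\
5) The similarity principle and its failure

\begin{center}
- Part Two -
\end{center}

\noindent
1) Statement and examples\\
2) Proof of the factorization

\bigskip
\begin{center}
\bf Part One: Vector-valued maps
\end{center}

\head{1. Statements, an example and earlier work}

For a continuous map $f$ on a domain $\Omega\subset\cc^n$, put $Z=f^{-1}(0)$ and
$\Omega^*=\Omega\setminus Z$. Write
$\db_\xi=\sum\ov\xi_j\,\partial/\partial\ov z_j$ and
$|\db f|=\sup_{|\xi|=1}|\db_\xi f|$. An inequality for $\db f$ means that the
distribution $\db f$ is a locally integrable form satisfying it almost
everywhere. We write $a\lesssim b$ if $a\leq Cb$ locally, and $a\asymp b$ if also
$b\lesssim a$. For a coherent ideal $\mathcal I$, we denote by $|\mathcal I|$ the
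norm of a local system of generators. It is well defined up to $\asymp$.

\sk{\bf Theorem A.} {\em Let $f\colon\Omega\to\cc^m$ be continuous,
$f\not\equiv0$, and assume that
$$
|\db f|\leq K|f|\quad\text{on }\Omega^*.\leqno{(I)}
$$

(i) $Z$ is a complex analytic set.

(ii) For each open $U\Subset\Omega$ there is a finite composition
$\pi\colon X\to U$ of blow-ups, with smooth centers lying over $Z$, such that
near each point of $X$
$$
f\circ\pi=y_1^{\alpha_1}\cdots y_n^{\alpha_n}\,v
$$
in suitable holomorphic coordinates $y$. The map $v$ has no zero and is H\"older
continuous with every exponent less than $1$.

(iii) Near each point of $\Omega$ there are vector-valued holomorphic maps $g$
and $h$ such that $g^{-1}(0)\subset Z$ and $|g|\,|f|\asymp|h|$.}

\medskip
One would like to have more. Say that the {\em similarity principle} holds for
$f$ if locally $f=Gh$, where $h$ is holomorphic and $G$ is a continuous
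invertible $m\times m$ matrix. This is classical for $n=1$.

\sk{\bf Theorem B.} {\em The similarity principle holds for all continuous
solutions of (I) if and only if $n\leq2$ or $m=1$. For $n\geq3$ and $m\geq2$
there is a $C^1$ solution $f$ near $0$ such that no power $|f|^c$, $c>0$, is
comparable near $0$ to the norm of a holomorphic map into any $\cc^N$.}

\medskip
So the factor $g$ in (iii) cannot be omitted, even if $|f|$ is replaced by a
power.

\sk{\bf Example.} The constant $K$ cannot be replaced by a function in $L^p$ for
any finite $p$. Let $F\subset\cc$ be closed, let $\psi\geq0$ be smooth with zero
set $F$, and put
$$
f(z_1,z_2)=\bigl(z_2-z_1,\ e^{-1/\psi(z_1)}\bigr).
$$
For every $\eta\in(0,1)$ we have $|\db f|\lesssim|f|^{1-\eta}\leq|z_2-z_1|^{-\eta}|f|$.
Hence $|\db f|/|f|$ is in $L^p_{loc}$ for all $p<\infty$. Its $L^p$ norms on the
lines parallel to the axes are also locally uniformly bounded, as required in
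the scalar theorem of \cite{GR}. Yet $Z$ is a copy of the arbitrary closed set
$F$.

\sk{\bf Earlier work.} For vector-valued maps and $n>1$, Pali \cite{P} obtained
analyticity when $\db f=Af$ with smooth data and a finite resolution exists.
Gong and Rosay obtained it when $Z$ is known to be real analytic
\cite[Section 3.4]{GR}. The lack of a general vector-valued theorem was noted
again by Shi \cite{Sh}; the unique continuation questions raised there are
treated by other methods in \cite{SSW}. A statement of type (ii), for an
isolated zero in dimension two, appears in the recent preprint \cite{GL}.

Our proof of (i) follows the route of H\"ormander \cite{Ho}, Bombieri \cite{Bo},
Nadel \cite{N} and Demailly \cite{D} for plurisubharmonic weights. The new point
is that the route remains open for $\log|f|$, which need not be
plurisubharmonic. It yields holomorphic maps that control $|f|$ up to a small
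loss in the exponent. To prove (ii) we remove that loss, using the fact that the
pull-back of $\db f$ is small along the fibers of a blow-up.

\head{2. Restriction and division}

A continuous section $v$ of a holomorphic vector bundle over a complex manifold
will be called a {\em solution} if $|\db v|\lesssim|v|$ in local coordinates and
frames. We use three known facts.

\smallskip
(F1) If $\db u\in L^p_{loc}$ with $1<p<\infty$, then $u\in W^{1,p}_{loc}$. In
particular a function with bounded $\db$ is locally H\"older continuous with
every exponent less than $1$.

\smallskip
(F2) If $w$ and $w'$ are bounded forms and $\db w=w'$ off a complex hypersurface,
then $\db w=w'$ everywhere. Indeed, a hypersurface can be cut off by functions
whose gradients tend to $0$ in $L^1_{loc}$.

\smallskip
(F3) \cite[Lemma 2.1]{GR} Let $v$ be a continuous map from a disc in $\cc$ to
$\cc^m$ with $|\db v|\leq K|v|$ off its zeros. Then the inequality holds on the
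whole disc. On each subdisc of radius at most $\delta(K,m)$ there is a
continuous matrix $M$ of norm at most $1/2$ such that $(I+M)v$ is holomorphic.

\sk{\bf Lemma 2.1.} {\em Let $v$ be continuous with
$|\db_\xi v(x)|\leq\mu(x,\xi)$, where $\mu$ is a continuous function on the
tangent bundle. Then for every holomorphic map $\phi$,}
$$
|\db_\xi(v\circ\phi)(x)|\leq\mu(\phi(x),d\phi_x\xi).
$$

\begin{proof}
The mollifications of $v$ satisfy the hypothesis at every point, with
$\mu+o(1)$ in place of $\mu$, locally uniformly in $(x,\xi)$. Apply the chain
rule to them and pass to the weak limit.
\end{proof}

In particular, a continuous map $f$ satisfying (I) satisfies the same inequality
on each complex line, off its zeros. By (F3) and Fubini's theorem the inequality
holds on all of $\Omega$, so $f$ is a solution.

\sk{\bf Lemma 2.2.} {\em If a solution $v$ vanishes on a complex hypersurface
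with reduced local equation $s=0$, then $v/s$ extends to a solution.}

\begin{proof}
Choose coordinates and a small $\delta$ so that $s\neq0$ for $|z_n|=\delta$ and
$z'$ near $0$. For $z'$ outside a thin set, the zeros of $s(z',\cdot)$ in
$|z_n|\leq\delta$ are simple. With $M$ as in (F3), $(I+M)v/s$ is then
holomorphic in $z_n$, and the maximum principle bounds $v/s$ independently of
$z'$. Off the hypersurface we have $\db(v/s)=(\db v)/s$, which is therefore
bounded by $K|v/s|$. Now apply (F2) and (F1).
\end{proof}

\head{3. An $L^2$ estimate and the analyticity of the zero set}

\noindent{\bf 3.1. The estimate.}
The Levi form of $\log|v|$ is bounded below up to the derivative of a bounded
form. We show that such a term does no harm in H\"ormander's method.

\sk{\bf Lemma 3.1.} {\em Let $v$ be a solution near the closure of a ball
$B\subset\cc^n$, and let $k\geq1$. There is a constant $C$ with the following
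property. For $x\in B$, $N\geq0$ and $w=|v|^{-2k}|z-x|^{-2N}$, each $\db$-closed
$(0,1)$-form $\beta$ with $\int_B|\beta|^2w<\infty$ equals $\db u$ for some $u$
with}
$$
\int_B|u|^2w\leq C\int_B|\beta|^2w .
$$

\begin{proof}
First let $F$ be a smooth map without zeros such that $|\db F|\leq K|F|$. Put
$a_l=\langle\partial F/\partial\ov z_l,F\rangle/|F|^2$, so that $|a|\leq K$. We
claim that
$$
\sum_{j,l}\frac{\partial^2\log|F|^2}{\partial z_j\partial\ov z_l}\,
\xi_j\ov\xi_l\ \geq\
2\RE\sum_{j,l}\frac{\partial a_l}{\partial z_j}\,\xi_j\ov\xi_l-K^2|\xi|^2 .
\eqno{(3.1)}
$$
It suffices to check this in one variable $\zeta$. Put
$b=\langle F_\zeta,F\rangle/|F|^2$, and let $\Pi$ be the orthogonal projection
onto $F^\perp$. Differentiation gives
$$
(\log|F|^2)_{\ov\zeta}=a+\ov b,\qquad
b_{\ov\zeta}-a_\zeta=\frac{|\Pi F_\zeta|^2-|\Pi F_{\ov\zeta}|^2}{|F|^2}.
$$
Thus $(\log|F|^2)_{\zeta\ov\zeta}$ is $2\RE a_\zeta$ plus the last fraction,
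which is at least $-K^2$. This proves (3.1).

Let $\psi$ be smooth and plurisubharmonic near $\ov B$, and put
$$
\varphi=k\log|F|^2+\psi+\lambda|z|^2,\qquad\lambda=3k^2K^2+2 .
$$
Norms and adjoints refer to the weight $e^{-\varphi}$. Let
$\gamma=\sum\gamma_j\,d\ov z_j$ be smooth on $\ov B$ and in the domain of
$\db^*$. The basic identity \cite[Section 2.1]{Ho} gives
$$
\|\db\gamma\|^2+\|\db^*\gamma\|^2\geq\|\ov\nabla\gamma\|^2+
\int_B\sum\varphi_{j\ov l}\,\gamma_j\ov\gamma_l\,e^{-\varphi},
$$
where $\ov\nabla\gamma=(\partial\gamma_l/\partial\ov z_j)_{j,l}$. We insert (3.1)
and integrate by parts:
$$
\int_B\sum\frac{\partial a_l}{\partial z_j}\gamma_j\ov\gamma_l\,e^{-\varphi}
=\int_B\Bigl(\db^*\gamma\sum a_l\ov\gamma_l
-\sum a_l\gamma_j\ov{\frac{\partial\gamma_l}{\partial\ov z_j}}\Bigr)e^{-\varphi}.
$$
There is no boundary term, because the domain condition is
$\sum\gamma_j\,\partial r/\partial z_j=0$ on $\partial B$ for a defining function
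$r$. After multiplication by $2k$, the right side has modulus at most
$$
2kK\|\gamma\|\bigl(\|\db^*\gamma\|+\|\ov\nabla\gamma\|\bigr)
\leq2k^2K^2\|\gamma\|^2+\|\db^*\gamma\|^2+\|\ov\nabla\gamma\|^2 .
$$
Hence
$\|\db\gamma\|^2+2\|\db^*\gamma\|^2\geq(\lambda-kK^2-2k^2K^2)\|\gamma\|^2
\geq2\|\gamma\|^2$. By the density and duality arguments of \cite{Ho}, the
equation $\db u=\beta$ has a solution with $\|u\|\leq\|\beta\|$. The factor
$e^{-\lambda|z|^2}$ only affects the constant $C$.

Now suppose $|\db v|\leq K|v|$. Given $\epsilon>0$, let $v_\delta$ be a
mollification at a scale $\delta$ on which $v$ oscillates by at most $\epsilon$.
The map $F_\epsilon=(v_\delta,\epsilon)$ has no zero, and
$$
|\db F_\epsilon|\leq3K|F_\epsilon|,\qquad|v|\leq2|F_\epsilon|,\qquad
|F_\epsilon|\to|v|\ \text{ as }\epsilon\to0 .
$$
Put $w_\epsilon=|F_\epsilon|^{-2k}(|z-x|^2+\epsilon)^{-N}$, so that
$w_\epsilon\leq4^kw$. The smooth case gives solutions $u_\epsilon$ with
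$\int|u_\epsilon|^2w_\epsilon\leq C\int|\beta|^2w$. The weights $w_\epsilon$ have
a positive lower bound, so a subsequence of $u_\epsilon$ has a weak $L^2$ limit
$u$. For each $R$, the functions $\min(w_\epsilon,R)$ converge boundedly to
$\min(w,R)$. Thus $\int|u|^2\min(w,R)\leq C\int|\beta|^2w$, and we let
$R\to\infty$.
\end{proof}

\noindent{\bf 3.2. Multiplier ideals.}
Let $\J_k(v)$ be the sheaf of holomorphic germs $g$ for which $|g|^2|v|^{-2k}$ is
locally integrable, with the convention $0/0=0$.

\sk{\bf Proposition 3.2.} {\em Let $v$ be a solution on a manifold of dimension
$n$. For every integer $k\geq1$ the ideal $\J_k(v)$ is coherent, and for $k>2n$
$$
|v|^{k+2}\lesssim|\J_k(v)|\lesssim|v|^{k-2n}.\eqno{(3.2)}
$$
In particular the zero set of $v$ is analytic, which proves Theorem~A\,(i).}

\begin{proof}
Work in a coordinate ball $B$. Let $H$ be the Hilbert space of holomorphic
functions with $\|g\|^2=\int_B|g|^2|v|^{-2k}<\infty$.

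For coherence we repeat Nadel's argument. By the strong Noetherian property, $H$
generates a coherent ideal $\mathcal G\subset\J_k(v)$. Let $g\in\J_k(v)_x$, and
let $\chi$ be a cutoff with small support, equal to $1$ near $x$. Solve
$\db u=g\db\chi$ by Lemma~3.1 with $N=n+l$. Then $\chi g-u\in H$, and $u$ is
holomorphic near $x$ and lies in $\mathfrak m_x^{l+1}$. So
$g\in\mathcal G_x+\mathfrak m_x^{l+1}$ for all $l$, and $g\in\mathcal G_x$ by
Krull's theorem.

Now let $x$ vary in a smaller ball $B'\Subset B$. Since $v$ is H\"older
continuous with exponent $1/2$, the mean value inequality gives, for $g\in H$
and small $r$,
$$
|g(x)|^2\leq Cr^{-2n}\bigl(|v(x)|+r^{1/2}\bigr)^{2k}\|g\|^2 .
$$
Take $r=c|v(x)|^2$ with a small constant $c$, or let $r\to0$ if $v(x)=0$. This
gives the second inequality in (3.2).

For the first, assume $v(x)\neq0$ and take the same $r$. If $c$ is small, then
$|v|$ is within a factor $2$ of $|v(x)|$ on $B(x,r)$. Let $\chi$ be supported in
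this ball and equal to $1$ on $B(x,r/2)$, with $|d\chi|\leq C/r$. Solve
$\db u=\db\chi$ by Lemma~3.1 with $N=n$. Then $u(x)=0$, and $g=\chi-u$ satisfies
$$
g(x)=1,\qquad\|g\|\leq Cr^{-1}|v(x)|^{-k}\leq C'|v(x)|^{-k-2}.
$$
Each element of $H$ is bounded on $B'$ by a multiple of $|\J_k(v)|$. The
Banach--Steinhaus theorem therefore gives $|g|\leq C\|g\|\,|\J_k(v)|$ on $B'$ for
all $g\in H$. Evaluating at $x$ finishes the proof.
\end{proof}

\head{4. Resolution by blow-ups}

\noindent{\bf 4.1. Preliminaries.}
By a {\em modification} we mean a proper holomorphic map of manifolds which,
over each relatively compact open set, is a finite composition of blow-ups with
smooth centers. We use Hironaka's theorem in the following form \cite{BM,W}. For
a nonzero coherent ideal on a connected manifold there is a modification, with
centers over the zero set of the ideal, that turns it into the ideal of a normal
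crossing divisor. We say that it {\em resolves} the ideal. When a product of
ideals is resolved, each factor is locally generated by a monomial.

Let $f$ be as in Theorem~A, and let $\pi\colon X\to\Omega$ be a modification. By
Lemma~2.1, $f\circ\pi$ is a solution, so its zero set is analytic. Using
Lemma~2.2, we divide $f\circ\pi$ as often as possible by the equation of each
irreducible hypersurface in its zero set. Each such sequence of divisions stops,
since $|f\circ\pi|\gtrsim|\J_{2n+1}(f\circ\pi)|$ and this ideal is not zero. We
obtain
$$
f\circ\pi=s_E\,f_X ,
$$
where $s_E$ is the canonical section of an effective divisor $E$, and $f_X$ is a
solution with values in $\Oh(-E)^m$. The zero set $Z_X$ of $f_X$ is analytic of
codimension at least $2$, a property which determines $E$. Lemma~2.1 also gives
$$
|\db_\xi f_X|\leq K\,|d\pi(\xi)|\,|f_X| .\eqno{(4.1)}
$$
The set $W_X=\pi(Z_X)$ is analytic by Remmert's theorem. We want to make it
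empty.

Let $Y\to X$ be a further modification; we omit pull-backs from the notation.
Locally on $Y$ we have $f_X=sf_Y$ with $s$ holomorphic. Hence $W_Y\subset W_X$.

The next lemma turns the factor $d\pi$ in (4.1) into a gain of a power.

\sk{\bf Lemma 4.1.} {\em Let $v$ be continuous near $y=0$ in $\cc^N$. Assume that
$|\db_\xi v|\leq C|dz(\xi)|$, where $z$ is a holomorphic map whose components are
divisible by a monomial $y^\alpha$. Then for each integer $q\geq2$ there is a
holomorphic map $h$ near $0$ with}
$$
|v-h|\lesssim|y^\alpha|^{1-1/q}.
$$

\begin{proof}
Let $\phi(w)=(w_1^q,\dots,w_N^q)$. Since $z\circ\phi$ is divisible by
$w^{q\alpha}$, its differential is divisible by $s=w^{(q-1)\alpha}$. By
Lemma~2.1 the form $s^{-1}\db(v\circ\phi)$ is bounded, and by (F2) it is
$\db$-closed. So it equals $\db u$ near $0$, with $u$ continuous by (F1). The map
$v\circ\phi-su$ is holomorphic and differs from $v\circ\phi$ by $O(|s|)$. Its
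average over the covering group of $\phi$ has the form $h\circ\phi$, and
$|s|=|y^\alpha|^{1-1/q}$.
\end{proof}

We also need three facts about $L^2$ conditions. Here $h\not\equiv0$ is a germ
of a holomorphic map on a manifold of dimension at most $n$.

\smallskip
(F4) If $g\in\J_l(h)$, then $|g|^2|h|^{-2l(1+\epsilon)}$ is locally integrable
for some $\epsilon>0$. This is seen by resolving the ideal $(h)$.

\smallskip
(F5) (Skoda \cite{Sk}) If $|g|^2|h|^{-2c-2}$ is locally integrable and $c>n$,
then $g=\sum h_ju_j$ with $u_j$ holomorphic and $|u_j|^2|h|^{-2c}$ locally
integrable. With (F4) this gives $\J_{n+1}(h)=(h)\,\J_n(h)$.

\smallskip
(F6) (Ohsawa--Takegoshi \cite{OT}) Let $\varphi$ be plurisubharmonic. A
holomorphic germ on a submanifold that is square integrable against
$e^{-\varphi}$ extends to an ambient holomorphic germ with the same property.

\sk{\bf 4.2. Removing one component.}

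\sk{\bf Proposition 4.2.} {\em Let $W_0$ be an irreducible component of $W_X$.
There is a modification $X'\to X$, with centers lying over $W_X$, such that
$W_0\not\subset W_{X'}$.}

\begin{proof}
Let $d=\dim W_0$. Near a point of $W_0$ that is regular for $W_X$, choose
coordinates $(t,z)\in\cc^d\times\cc^{n-d}$ in which $W_X=\{z=0\}$. Fix a small
polydisc $P$, relatively compact in this chart. We regard $t$ and $z$ as
functions on every modification over $P$. For a modification $Y$, let $Y_\tau$
be the slice $\{t=\tau\}$ over $P$. If $d=0$ there is only one slice.

\sk{\bf Step 1.} {\em There is a modification $Y\to X$ that resolves the ideal
generated by $\mathcal I_{W_X}$ and satisfies $|f_Y|\gtrsim|z|^{1/4}$ over $P$.}

The components of $z$ vanish on $Z_X$, which is the zero set of
$\J_{2n+1}(f_X)$. By the Nullstellensatz, (3.2) and the properness of $\pi$,
there is an $L$ such that $|f_X|\gtrsim|z|^L$ over $P$. Choose $k>2n$ with
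$L(2n+2)/(k+2)\leq1/4$, and let $Y$ resolve the product of $\J_k(f_X)$ and
$\mathcal I_{W_X}\Oh_X$.

Locally on $Y$, let $b$ generate $\J_k(f_X)\Oh_Y$, and write $f_X=sf_Y$. By (3.2),
$$
|s|^{k+2}|f_Y|^{k+2}\lesssim|b|\lesssim|f_X|^{k-2n}.
$$
So $s^{k+2}/b$ is holomorphic off $Z_Y$. It is then holomorphic everywhere, as
$Z_Y$ has codimension at least $2$. Hence $|s|^{k+2}\lesssim|f_X|^{k-2n}$, and
$$
|f_Y|\gtrsim|f_X|^{(2n+2)/(k+2)}\gtrsim|z|^{1/4}.
$$

\sk{\bf Step 2.} {\em For almost every $\tau$, the slice $Y_\tau$ is smooth, and
locally on it $|f_Y|\asymp|h|$ for a holomorphic map $h\not\equiv0$.}

By Sard's theorem, almost every $\tau$ is a regular value of $t$ and of its
restrictions to the strata of the normal crossing divisor of Step~1. Then
$Y_\tau$ is smooth, and the components of $z$ generate on it a monomial ideal
$(y^\alpha)$ in suitable local coordinates. Only points where $f_Y=0$ need
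attention, and there $z=0$. Since $dt=0$ on the slice, (4.1) and Lemma~2.1 give
$|\db_\xi f_Y|\leq C|dz(\xi)|$ on $Y_\tau$. By Lemma~4.1 with $q=2$ and by Step~1,
$$
|f_Y-h|\lesssim|z|^{1/2}\lesssim|z|^{1/4}|f_Y| .
$$
Thus $|f_Y|\asymp|h|$ near the point. Also $h\not\equiv0$, because
$|f_Y|\gtrsim|y^\alpha|^{1/4}$.

\sk{\bf Step 3.} {\em For almost every $\tau$,}
$$
|\J_{n+1}(f_Y)|\asymp|f_Y|\,|\J_n(f_Y)|\quad\text{on }Y_\tau .\eqno{(4.2)}
$$

The maps $h$ of Step~2 are defined only locally and on a single slice. The
purpose of (4.2) is to replace them by ideals defined on all of $Y$. By (F5), it
is enough to show that for $l=n$ and $l=n+1$ the restriction of $\J_l(f_Y)$ to
$Y_\tau$ is $\J_l(h)$.

Cover the regular set of $t$ by countably many charts in which $t$ is part of
the coordinates and $\J_l(f_Y)$ has finitely many generators. Fubini's theorem
shows that, for almost every $\tau$, all these generators restrict to elements
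of $\J_l(h)$.

Conversely, let $g$ be a germ in $\J_l(h)$, and take $\epsilon$ as in (F4).
Choose $k>2n$ with $(k+2)/(k-2n)\leq1+\epsilon$, and put
$\Phi=|\J_k(f_Y)|^{1/(k-2n)}$. Then $\log\Phi$ is plurisubharmonic, and (3.2)
gives
$$
|f_Y|^{1+\epsilon}\lesssim\Phi\lesssim|f_Y| .
$$
By the first inequality, $|g|^2\Phi^{-2l}$ is locally integrable on $Y_\tau$. By
(F6), $g$ has an extension that is locally square integrable against
$\Phi^{-2l}$. By the second inequality, this extension lies in $\J_l(f_Y)$.

\sk{\bf Step 4.} Let $X'\to Y$ resolve $\J_n(f_Y)\J_{n+1}(f_Y)$. Locally on $X'$,
let $a$ and $b$ generate the two factors, and write $f_Y=sf_{X'}$.

Apply Sard's theorem to the strata of $Z_{X'}$ and of the divisor of $sab$. For
almost every $\tau$ the slice $X'_\tau$ is smooth, the zeros of $sab$ are nowhere
dense in it, and it meets $Z_{X'}$ in codimension at least $2$. Fix such a $\tau$
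for which (4.2) also holds. On $X'_\tau$ we have
$$
|f_{X'}|\asymp|b/(sa)| .
$$
The meromorphic function $b/(sa)$ is thus locally bounded on $X'_\tau$, hence
holomorphic. Its zero set has codimension at least $2$, so it is empty.
Therefore $f_{X'}$ has no zero on $X'_\tau$, and the point $(\tau,0)$ of $W_0$ is
not in $W_{X'}$.
\end{proof}

\noindent{\bf 4.3. End of the proof of Theorem A.}
Start with $X=\Omega$. Only finitely many irreducible components of $W_X$ meet
$\ov U$. Apply Proposition~4.2 to one of these having the largest dimension $d$.
The set $W_{X'}$ has fewer components of dimension $d$ meeting $\ov U$, and none
of larger dimension. After finitely many steps, $f_X$ has no zero over $U$.
Resolve the ideal of $E$ as well. Then (ii) holds, the H\"older continuity coming
from (F1).

For (iii), work over a ball relatively compact in $U$. Since $\pi$ is a finite
composition of blow-ups, there is an effective divisor $F$ lying over $Z$ such
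that $\Oh(-F)$ is $\pi$-ample. For large $l$, over a smaller ball, each of
$\Oh(-lF)$ and $\Oh(-lF-E)$ is generated by finitely many global sections. These
sections are holomorphic functions, so they descend to the ball and form two
holomorphic maps $g$ and $h$. On $X$ we have $|g|\asymp|s_F|^l$ and
$|h|\asymp|s_F|^l|s_E|\asymp|g|\,|f|$. As $\pi$ is proper, (iii) follows. \qed

\head{5. The similarity principle and its failure}

For $n=1$ the similarity principle is (F3). For $m=1$ it is Theorem~A of
\cite{GR}, and it also follows from Part Two. Two cases of Theorem~B remain.

\sk{\bf 5.1. Two variables.}
Let $n=2$ and $f\not\equiv0$, and work near $0$. After removing a holomorphic
scalar factor as in 4.1, we may assume that $f$ has no zero except possibly at
$0$. Fix $\theta\in(0,1)$. We shall find a holomorphic map $h$ with
$$
|f-h|\lesssim|z|^\theta|f| .\eqno{(5.1)}
$$
This suffices: the matrix $G=I+(f-h)h^*/|h|^2$, with $G(0)=I$, is then continuous
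and invertible near $0$, and $Gh=f$.

If $f(0)\neq0$, take $h=f(0)$. Otherwise Theorem~A gives a composition $\pi$ of
point blow-ups over $0$ such that $f_X$ has no zero. The functions $z_1,z_2$
generate an ideal $\Oh(-D)$ on $X$. Take $q$ larger than all multiplicities of
$D$, with $1-1/q\geq\theta$. By (4.1) and Lemma~4.1, the fiber $\pi^{-1}(0)$ is
covered by finitely many open sets carrying holomorphic sections $h_i$ of
$\Oh(-E)^m$ with
$$
|f_X-h_i|\lesssim|z|^{1-1/q}.
$$
Along a component of $D$ of multiplicity $\nu$, the difference $h_i-h_j$
vanishes to order at least $\nu-\nu/q>\nu-1$, hence to order at least $\nu$. So
these differences form a cocycle with values in $\mathcal L^{\oplus m}$, where
$\mathcal L=\Oh(-E-D)$.

On each exceptional curve, $f_X$ agrees with the $h_i$. It is therefore a
nonzero holomorphic section of $\Oh(-E)^m$ on that curve. Since $\Oh(-D)$ is
generated by $z_1,z_2$, the bundle $\mathcal L$ has nonnegative degree on every
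exceptional curve. It follows that $(R^1\pi_*\mathcal L)_0=0$; see
\cite[Theorem 12.1]{L}. (Since $R^1\pi_*\Oh=0$, a line bundle near the fiber is
determined by its degrees. So $\mathcal L\cong\Oh(\Gamma)$ for a disjoint union
$\Gamma$ of small transversal discs, and one uses the exact sequence
$0\to\Oh\to\mathcal L\to\mathcal L|_\Gamma\to0$.)

Thus, near the fiber, $h_i-h_j=c_i-c_j$ for sections $c_i$ of
$\mathcal L^{\oplus m}$. As sections of $\Oh(-E)^m$, the $c_i$ are $O(|z|)$. The
maps $s_E(h_i-c_i)$ glue together and descend to a holomorphic map $h$ near $0$.
It satisfies (5.1), because $|f|\asymp|s_E|$.

\sk{\bf 5.2. A counterexample in three variables.}
It is enough to treat $n=3$ and $m=2$, since one can add idle variables and zero
components. Let $\chi\in C_c^\infty(\cc)$, $0\leq\chi\leq1$, be equal to $1$ near
$1$ and to $0$ near $-1,i,-i$. Put
$$
f(x,y,t)=\bigl(x^4+x^3t^2\chi(y/t),\ y^4-t^4\bigr),
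$$
where $t^2\chi(y/t)$ is taken to be $0$ for $t=0$. This last function is
homogeneous of degree $2$ in $(y,t)$ and smooth off the origin, so $f$ is $C^1$.

The form $\db f$ vanishes unless $y/t$ lies in the support of $d\chi$. There we
have $|t|^4\leq C|f_2|$, and also, for $|t|\leq1/2$,
$$
|x|^4\leq|f_1|+|x|^3|t|^2\leq|f_1|+\tfrac12\bigl(|x|^4+|t|^4\bigr).
$$
Hence $|\db f|\leq C|x|^3|t|\leq C(|x|^4+|t|^4)\leq C'|f|$, and (I) holds near
$0$.

Suppose that $|f|^c\asymp|h|$ with $h$ holomorphic. On the $x$-axis $|f|=|x|^4$,
so $4c$ is an integer. Replacing $h$ by $h^{\otimes4}$, we may assume that $c$ is
a positive integer $k$. Let $H$ be a component of $h$, and restrict it to the
four planes $y=\zeta t$, $\zeta^4=1$. From $|H|\lesssim|f|^k$ we get holomorphic
germs $U_\zeta(x,t)$ with
$$
H(x,t,t)=x^{3k}(x+t^2)^kU_1,\qquad
H(x,\zeta t,t)=x^{4k}U_\zeta\quad(\zeta\neq1).
$$
The sum $\sum_\zeta\zeta H(x,\zeta t,t)$ is divisible by $t^3$, since only the
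powers $y^j$ with $j\equiv3\pmod4$ contribute to it. Its coefficient of $t^2$
therefore vanishes:
$$
k\,x^{4k-1}U_1(x,0)+O(x^{4k})=0 .
$$
So $U_1(0,0)=0$, and $H(x,0,0)=O(x^{4k+1})$. This holds for every component of
$h$, which contradicts $|h(x,0,0)|\asymp|x|^{4k}$. Theorem~B is proved. \qed

\bigskip
\begin{center}
\bf Part Two: Scalar functions
\end{center}

\head{1. Statement and examples}

Now $f$ is a continuous scalar function on a domain $\Omega\subset\cc^n$, and
$\db f=Af$ on $\Omega^*=\Omega\setminus Z$, where $Z=f^{-1}(0)$. We extend $A$ by
zero on $Z$. The central step in \cite{GR} is to show that this extension is
$\db$-closed. It is done there under condition (L): for some $p>2$, the
restrictions of $f$ to the lines parallel to the axes satisfy such equations
with uniformly bounded $L^p$ norms of the coefficients. We show that square
integrability of $A$ is enough.

\sk{\bf Theorem C.} {\em Let $f\not\equiv0$ and $A\in L^p_{loc}(\Omega)$, with
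$2\leq p\leq\infty$. Then $\db A=0$ on $\Omega$. If $u$ is a local solution of
$\db u=A$, then $f=e^uh$ almost everywhere, where $h$ is holomorphic and
$h^{-1}(0)\subset Z$. Moreover, on the domain of $u$:

(i) If $u$ is locally bounded, then $Z=h^{-1}(0)$. This is the case for $p>2n$,
where $u$ is H\"older continuous with exponent $1-2n/p$ (with every exponent less
than $1$ if $p=\infty$).

(ii) If $p\leq2n$, the compact subsets of $Z\setminus h^{-1}(0)$ have zero
$W^{1,p}$-capacity.}

\medskip
Under (L), the remarks a) and d) of \cite[Section 3.1]{GR} show that
$A\in L^p_{loc}$ and that $u$ is H\"older continuous. So (i) contains Theorem~A of
\cite{GR}. Pan and Zhang proved weak unique continuation for $L^2$ coefficients
\cite{PZ1}, and obtained the factorization for coefficients in $L^{2n}$ that are
assumed to be $\db$-closed \cite{PZ2}.

\sk{\bf Examples.} 1) The condition $p\geq2$ is sharp. For $f=\ov z_1+z_2$ the
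form $A=d\ov z_1/f$ is in $L^p_{loc}(\cc^2)$ for all $p<2$. It is not
$\db$-closed, and $Z$ is a totally real plane.

2) Conclusion (ii) is sharp. Let $F$ be a compact set of zero
$W^{1,p}$-capacity. Choose Lipschitz functions $0\leq\phi_j\leq1$, equal to $1$
near $F$ and supported within distance $1/j$ of $F$, with
$\|\phi_j\|_{W^{1,p}}\leq2^{-j}$. Then $f=\exp(-\sum\phi_j)$ is continuous, its
zero set is $F$, and $A\in L^p$. For $p\leq2n$ one can take for $F$ a convergent
sequence together with its limit. So Proposition~B fails for $p=2n$, as was shown
in \cite{GR}.

\head{2. Proof of the factorization}

We work locally and assume $|f|\leq1$. On $\Omega^*$ the local branches of
$\log f$ are in $W^{1,2}_{loc}$, by elliptic regularity, and $\db\log f=A$. Thus
$\db A=0$ on $\Omega^*$. Also $\rho=\log|f|$ satisfies
$\Delta\rho=\operatorname{div}b$ there, for a real vector field $b$ with
$|b|=2|A|$.

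\sk{\bf Step 1.} {\em Cutoff functions.} Put $\rho_k=\max(\rho+2k,0)$, so that
$0\leq\rho_k\leq2k$. For $\eta\in C_c^\infty$, the function $\eta^2\rho_k$ has
compact support in $\Omega^*$. Using it as a test function gives Caccioppoli's
inequality
$$
\int\eta^2|\nabla\rho_k|^2\leq C\Bigl(k^2\int|\nabla\eta|^2+\int\eta^2|b|^2\Bigr).
$$
Let $\chi_k=\min(1,\rho_k/k)$. These functions vanish near $Z$ and tend to $1$ on
$\Omega^*$. Their gradients are bounded in $L^2_{loc}$ and vanish outside the
sets $\{-2k<\rho<-k\}$, whose indicator functions tend to $0$ pointwise. By the
Cauchy--Schwarz inequality and dominated convergence,
$$
\int|g|\,|\nabla\chi_k|\to0\quad\text{for each compactly supported }g\in L^2 .
\eqno{(*)}
$$

\sk{\bf Step 2.} {\em $A$ is closed.} By $(*)$, the indicator function of
$\Omega^*$ has zero gradient. Since $\Omega$ is connected and $f\not\equiv0$, the
set $Z$ has measure zero. By $(*)$ again,
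$\db(\chi_kA)=\db\chi_k\wedge A\to0$ in $L^1_{loc}$. Hence $\db A=0$.

\sk{\bf Step 3.} {\em $e^{-u}f$ is locally bounded.} We have
$u\in W^{1,2}_{loc}$. On $\Omega^*$ the function $h=\exp(\log f-u)$ is
holomorphic and has no zero, so $w=\log|h|=\rho-\RE u$ is harmonic there.

Define $\Theta_k$ by $\Theta_k(0)=0$ and $\Theta_k'(s)=\min(1,\max(2+s/k,0))$.
Put $w_k=\Theta_k(\rho)-\RE u$. Then $w_k\leq|u|$, $w_k=w$ where $\rho\geq-k$,
and
$$
\nabla w_k=\chi_k\nabla w-(1-\chi_k)\nabla\RE u .
$$
Let $0\leq\phi\in C_c^\infty$. Testing $\Delta w=0$ against $\chi_k\phi$ gives
$$
\int\chi_k\nabla w\cdot\nabla\phi
=-\int\phi\,\nabla\rho\cdot\nabla\chi_k+\int\phi\,\nabla\RE u\cdot\nabla\chi_k .
$$
Here $\nabla\rho\cdot\nabla\chi_k\geq0$, and the last integral tends to $0$ by
$(*)$. Since also $\chi_k\to1$ almost everywhere, we get
$\liminf\int w_k\Delta\phi\geq0$.

Let $\theta_r$ be the standard radial mollifier of radius $r$, centered at a
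point $x\in\Omega^*$. For $s<r$ we have $\theta_r-\theta_s=\Delta\phi$, where
$\phi\geq0$ is smooth and supported in $\ov{B(x,r)}$. If $s$ is small and $k$ is
large, then $\int w_k\theta_s=w(x)$. Therefore
$$
w(x)\leq\liminf\int w_k\theta_r\leq\int|u|\,\theta_r .
$$
For fixed $r$ the right side is locally bounded in $x$, also near $Z$.

\sk{\bf Step 4.} {\em Conclusion.} By Step~3 and $(*)$, we have
$\db(\chi_kh)=h\,\db\chi_k\to0$. So $h$ extends holomorphically across $Z$, and
its zeros lie in $Z$.

If $u$ is locally bounded, then $|f|\asymp|h|$, so $Z=h^{-1}(0)$. For finite $p$
we have $u\in W^{1,p}_{loc}$, and Morrey's embedding completes the proof of (i).

Finally, let $F$ be a compact subset of $Z\setminus h^{-1}(0)$. Near $F$ the
function $\rho=\RE u+\log|h|$ is in $W^{1,p}$, and it tends to $-\infty$ at the
points of $F$. Let $\eta$ be a cutoff equal to $1$ near $F$ and supported in this
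neighborhood. The functions $\eta\min(1,-\rho/k)$ equal $1$ near $F$ and tend to
$0$ in $W^{1,p}$. This proves (ii). \qed

\end{document}
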